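# A short proof of the local estimates for the inhomogeneous Willmore equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in every codimension, of the local energy estimates of Bernard, Wheeler and Wheeler for weak solutions of the inhomogeneous Willmore equation. Testing the equation with one explicit vector field bounds the mean curvature pointwise by a positive integral operator applied to itself. This operator has small norm on both $L^2$ and $L^4$, so a geometric series gives higher integrability. Linear elliptic theory does the rest. The argument needs no auxiliary conservation laws, Jacobian system or Morrey decay. It also removes the additive constants from the original estimates.

## 1. Introduction

Write $D_\rho(x)$ for a disc in $\mathbb R^2$, and $D_\rho=D_\rho(0)$. As in [BWW], a *conformal immersion* is a map $\Phi\in W^{2,2}\cap W^{1,\infty}(D_1,\mathbb R^m)$, $m\ge3$, with
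$$\Phi_i\cdot\Phi_j=e^{2\lambda}\delta_{ij},\qquad \lambda\in L^\infty .$$
Subscripts on $\Phi$ denote partial derivatives. Put $e_i=e^{-\lambda}\Phi_i$, and let $P$ and $N=\mathrm{Id}-P$ be the projections onto the tangent and normal spaces. The Gauss map is $n=\star(e_1\wedge e_2)$. The mean curvature vector $H=\frac12e^{-2\lambda}\Delta\Phi$ is normal. The inhomogeneous Willmore equation is
$$\operatorname{div}\big(\nabla H-2N\nabla H+|H|^2\nabla\Phi+T\big)=v. \tag{1}$$
It is understood in distributions, with $N\nabla H=\nabla(NH)-(\nabla N)H$. For $1<p<2$ write $p^*=2p/(2-p)$.

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(m)>0$ with the following property. Let $\Phi$ be a conformal immersion solving (1), with*
$$\|\nabla n\|_{L^2(D_1)}\le\varepsilon_0,\qquad \|\nabla\lambda\|_{L^{2,\infty}(D_1)}\le\Lambda .$$
*Let $B=D_\rho(x_0)\subset D_1$ and $B'=D_{\rho/2}(x_0)$. Below, $C$ depends only on $m$, $\Lambda$ and the exponents.*

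**(i)** *Suppose $v=0$, $1<p<\infty$, and $E:=\rho^{2-2/p}\|e^\lambda T\|_{L^p(B)}+\|\nabla n\|_{L^2(B)}<\infty$. Then*
$$\rho^{2-2/p}\|\nabla^2n\|_{L^p(B')}+\rho^{1-2/q}\big(\|\nabla n\|_{L^q(B')}+\|e^\lambda H\|_{L^q(B')}\big)\le CE. \tag{2}$$
*Here $q=p^*$ if $p<2$, $q$ is any finite exponent if $p=2$, and $q=\infty$ if $p>2$.*

**(ii)** *Suppose $T=0$, $1\le r<\infty$, and $E:=\rho^{3-2/r}\|e^\lambda v\|_{L^r(B)}+\|\nabla n\|_{L^2(B)}<\infty$. Then (2) holds for $1<p<2$ if $r=1$, for $1<p\le r^*$ if $1<r<2$, and for $1<p<\infty$ if $r\ge2$. Moreover,*
$$\begin{aligned}\rho^{3-2/r}\|\nabla^3n\|_{L^r(B')}&\le CE(1+E)&&\text{if }r>1,\\ \rho^2\|\nabla^2n\|_{L^\infty(B')}&\le CE(1+E)&&\text{if }r>2.\end{aligned}\tag{3}$$

This contains the whole of the main theorem of Bernard, Wheeler and Wheeler [BWW, Theorem I.1]. With $M=CE$, that theorem bounds the quantities in (2) by $M$, $M+1$, $M(M+1)$ or $(M+1)^2$, according to the case. It bounds those in (3) by $(M+1)^3$ and $(M+1)^2$. The dependence of $C$ on the exponents is not displayed in [BWW], but it enters there too, through the Calderón–Zygmund and Sobolev inequalities.

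### Earlier proofs

For smooth Willmore surfaces, $\varepsilon$-regularity is due to Kuwert and Schätzle [KS]. Rivière [R] found the divergence form of the equation and proved regularity of weak solutions when $T=v=0$. In that case, estimates linear in $\|\nabla n\|_{L^2}$ are known [R, BR]; see [M] for a refinement.

The difficulty for weak solutions is to improve on $H\in L^2$. The established method integrates (1) to obtain a potential $L$. Two further conservation laws, explained by Noether's theorem in [B], give potentials $R$ and $S$. One derives a Jacobian system for $(R,S)$ and an identity recovering $H$ from them. Wente-type estimates then give Morrey decay, and a Riesz potential estimate gives higher integrability. The proof in [BWW] follows this route in Lorentz spaces, with two more potentials for the forcing term.

The recent account of the homogeneous case by Lan, Martino and Rivière [LMR] uses a theorem of Bourgain and Brezis to put $L$ in $L^2$, and avoids conformal coordinates. It still rests on these conservation laws, as does the higher-dimensional work [L]. Scharrer and West [SW] remove the additive constant of [BWW] for $m=3$ and for forcing terms coming from area, volume and total mean curvature constraints. They start from the known smoothness of those solutions.

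### What is new

We replace the chain of arguments above by one test function. Given a point $x$ and a unit normal $\nu$ at $x$, we test (1) with a regularisation of
$$X(\xi)=\nu\log|\xi|-\frac{(\xi\cdot\nu)\,\xi}{|\xi|^2},\qquad \xi=\Phi(y)-\Phi(x).$$
The logarithm alone would produce the kernel $|x-y|^{-1}$, which just fails to be square integrable. But the nonlinear terms of (1) see only the symmetric part of $DX$. The second term of $X$ reduces that part to $O(|\xi\cdot\nu|/|\xi|^2)$, which is square integrable in $x$ by Taylor's formula.

To my knowledge, this argument (Section 3) is new even for $T=v=0$, and the linear bound (2) is new for general forcing terms.

Several ingredients are borrowed. Testing with a singular ambient field is in the spirit of Simon's monotonicity formula [S]. The field $X$ has the form of a Kirchhoff–Love displacement in plate theory. Gaining integrability from an operator that contracts in two spaces is the familiar device of regularity lifting.

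### Tools

We use the $L^2$ maximal theorem, Riesz–Thorin interpolation, and the Poincaré and Sobolev inequalities on discs, including $W^{2,1}\subset C^0$. We also use the following classical results.

* **Hardy–Littlewood–Sobolev** [St, Ch. V]. Convolution with $|x|^{-1}$ is bounded from $L^p(\mathbb R^2)$ to $L^{p^*}(\mathbb R^2)$ for $1<p<2$.

* **Calderón–Zygmund** [GT, Ch. 9]. For concentric discs $U'\Subset U$, $1<p<\infty$ and $k\ge0$,
$$\begin{aligned}\|u\|_{W^{1,p}(U')}&\le C\big(\|V\|_{L^p(U)}+\|u\|_{L^1(U)}\big)\quad\text{if }\Delta u=\operatorname{div}V,\\ \|\nabla u\|_{W^{k+1,p}(U')}&\le C\big(\|\Delta u\|_{W^{k,p}(U)}+\|\nabla u\|_{L^1(U)}\big).\end{aligned}\tag{CZ}$$
These hold for distributional solutions: subtract a Newtonian potential and use Weyl's lemma.

* **Hélein's frame** [H, Lemma 5.1.4]. If $\|\nabla n\|_{L^2(D_1)}$ is below a constant depending only on $m$, there is a positively oriented orthonormal tangent frame $\tilde e_1,\tilde e_2\in W^{1,2}(D_1)$ with $\|\nabla\tilde e_i\|_{L^2}\le C\|\nabla n\|_{L^2}$.

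* **Wente's inequality** [H, Ch. 3]. For $a,b\in W^{1,2}(D_1)$, the solution of $\Delta\mu=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$ with zero boundary values satisfies $\|\mu\|_{L^\infty}+\|\nabla\mu\|_{L^2}\le C\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$.

The last two are used only for the usual normalisation of the conformal factor, a step that does not involve equation (1).

## 2. The equations for $H$ and $n$

Put $a_{ij}=N\partial_ie_j=e^{-\lambda}N\Phi_{ij}$. Then $a_{12}=a_{21}$, $a_{11}+a_{22}=2e^\lambda H$ and $|\nabla n|^2=\sum|a_{ij}|^2$. Together with the derivatives of the conformality relations, this gives
$$e^\lambda|H|\le|\nabla n|,\qquad |\nabla P|\le C|\nabla n|,\qquad |\nabla^2\Phi|^2=e^{2\lambda}\big(|\nabla n|^2+4|\nabla\lambda|^2\big). \tag{4}$$

We sum over repeated indices. Since $N\nabla H=\nabla H+(\nabla P)H$, equation (1) reads
$$\Delta H=\operatorname{div}(F+T)-v,\qquad F_j=|H|^2\Phi_j-2(\partial_jP)H=c_{ij}\Phi_i, \tag{5}$$
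where
$$c_{ij}=|H|^2\delta_{ij}-2e^{-2\lambda}H\cdot\Phi_{ij}.$$
The structure we shall use is that $H$ is normal and $c_{ij}$ is symmetric.

We also need the classical Ruh–Vilms equation for the Gauss map. The matrix $J=e_2\otimes e_1-e_1\otimes e_2$ has the components of $n$ as its off-diagonal entries, up to sign, and $P=-J^2$. Differentiation gives $\partial_jJ=N\partial_jJ-(N\partial_jJ)^{\mathsf T}$ and
$$N\partial_jJ=a_{j2}\otimes e_1-a_{j1}\otimes e_2,\qquad N\partial_jP=a_{j1}\otimes e_1+a_{j2}\otimes e_2 .$$
With $\nabla^\perp=(-\partial_2,\partial_1)$, it follows that $N\nabla J=2H\otimes\nabla^\perp\Phi-N\nabla^\perp P$. Taking the divergence, we find that wherever $H\in W^{1,1}$,
$$\Delta n=\nabla H*\nabla\Phi+\nabla P*\nabla P. \tag{6}$$
Here $*$ denotes a bilinear expression with constant coefficients.

## 3. Higher integrability of the mean curvature

In this section $C$ depends only on $m$, and we assume
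$$|\lambda|\le1\ \text{ on }D_1,\qquad \|\nabla^2\Phi\|_{L^2(D_1)}\le\delta\le1. \tag{7}$$

**Proposition 2.** *There is $\delta=\delta(m)>0$ such that, if (7) holds and $\Phi$ solves (1) with $v=0$ and $T\in L^p(D_1)$, $1<p\le4/3$, then*
$$\|H\|_{L^{p^*}(D_{1/4})}\le C(m,p)\big(\|H\|_{L^2(D_1)}+\|T\|_{L^p(D_1)}\big).$$

Let $G=|\nabla^2\Phi|\,\mathbf 1_{D_1}$, and let $g$ be its Hardy–Littlewood maximal function. Thus $G\le g$ almost everywhere and $\|g\|_{L^2}\le C\delta$. For $x,y\in\Omega:=D_{1/3}$ define
$$\kappa(x,y)=\frac{|N(x)(\Phi(y)-\Phi(x))|}{|x-y|^2},\qquad K(x,y)=G(y)\,\kappa(x,y)+\kappa(y,x)^2,$$
and set $\mathcal Ku(x)=\int_\Omega K(x,y)u(y)\,dy$. The first lemma does not use the equation.

**Lemma 3.** *If $\delta$ is small enough, depending only on $m$, then*
$$\tfrac13|x-y|\le|\Phi(x)-\Phi(y)|\le3|x-y|\qquad(x,y\in\Omega), \tag{8}$$
*and $\mathcal K$ has norm at most $C\delta$ on $L^q(\Omega)$ for every $q\in[2,4]$.*

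*Proof.* Let $d=|x-y|$ and $U=D_d(x)\subset D_1$, and let $Q$ be the mean of $\nabla\Phi$ over $U$. The embedding $W^{2,1}(U)\subset C^0(\overline U)$ and Poincaré's inequality give
$$|\Phi(y)-\Phi(x)-Q(y-x)|+\frac d{|U|}\int_U|\nabla\Phi-Q|\le C\int_UG\le C\min\{\delta d,\ d^2g(x)\}.$$
For almost every $z$ we have $d/e\le|\nabla\Phi(z)(y-x)|\le ed$. Averaging over $z\in U$ proves (8) for small $\delta$.

If $x$ is a Lebesgue point of $\nabla\Phi$, summing Poincaré's inequality over the discs $D_{2^{-j}d}(x)$ gives $|\nabla\Phi(x)-Q|\le Cd\,g(x)$. Since $N(x)\nabla\Phi(x)=0$, the last display and (8) yield
$$\kappa(x,y)\le C\min\{g(x),\ |x-y|^{-1}\}. \tag{9}$$

Next, for a smooth map $\Psi$, Taylor's formula gives
$$\frac{|\Psi(y)-\Psi(x)-\nabla\Psi(x)(y-x)|}{|x-y|^2}\le\int_0^1\theta\,\big|\nabla^2\Psi\big(y+\theta(x-y)\big)\big|\,d\theta .$$
Fix $y$ and $\theta$. By a change of variables, the norm of the integrand in $L^2(\Omega,dx)$ is at most $\|\nabla^2\Psi\|_{L^2(\Omega)}$. By Minkowski's inequality the left side obeys the same bound. Mollification and Fatou's lemma extend this bound to $\Psi=\Phi$. Hence
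$$\|\kappa(\cdot,y)\|_{L^2(\Omega)}\le\delta\qquad(y\in\Omega). \tag{10}$$

From (9) and (10),
$$\|K(\cdot,y)\|_{L^2(\Omega)}\le\delta G(y)+C\Big(\int_{\mathbb R^2}\min\{g(y),|z|^{-1}\}^4\,dz\Big)^{1/2}\le Cg(y).$$
Therefore $\|\mathcal Ku\|_{L^2}\le C\int g|u|\le C\delta\|u\|_{L^2}$.

By (9) we also have $K(x,y)\le Cg(y)/|x-y|$. The Hardy–Littlewood–Sobolev inequality then gives
$$\|\mathcal Ku\|_{L^4}\le C\|gu\|_{L^{4/3}}\le C\delta\|u\|_{L^4}.$$
Interpolation finishes the proof. ∎

Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $D_{1/4}$.

**Lemma 4.** *Suppose (7) and (8) hold, and $\Phi$ solves (1) with $v=0$ and $T\in L^1$. Then $u=\eta|H|$ satisfies*
$$u\le C_0(\mathcal Ku+f)\quad\text{a.e. in }\Omega,$$
*where $C_0=C_0(m)$ and*
$$f(x)=\int_\Omega\Big(\frac{|H(y)|+|T(y)|}{|x-y|}+|F(y)|\log\frac3{|x-y|}\Big)\,dy .$$

*Proof.* Since $H\in L^2$ and $F,T\in L^1$, equation (5) gives
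$$\int H\cdot\Delta\varphi+(F_j+T_j)\cdot\partial_j\varphi=0 \tag{11}$$
for all compactly supported $\varphi\in W^{2,2}\cap W^{1,\infty}$. Indeed, the mollifications of $\varphi$ converge in $W^{2,2}$, and their gradients converge boundedly almost everywhere.

Fix a Lebesgue point $x\in\Omega$ of $\eta e^{2\lambda}H$ at which $\Phi$ is differentiable, $\nabla\Phi(x)$ is conformal and $H(x)$ is normal. Almost every $x$ qualifies. Choose a unit normal $\nu$ at $x$ with $H(x)\cdot\nu=|H(x)|$.

*The test field.* For $0<t<1$ and $\xi\in\mathbb R^m$ put
$$s=t^2+|\xi|^2,\qquad w=\tfrac12\log s,\qquad X=w\,\nu-(\xi\cdot\nu)\,Dw,$$
where $D$ denotes differentiation in $\xi$. Then $Dw=\xi/s$, $D^2w=s^{-1}\mathrm{Id}-2s^{-2}\xi\otimes\xi$, and
$$DX=(\nu\otimes Dw-Dw\otimes\nu)-(\xi\cdot\nu)\,D^2w. \tag{12}$$
From now on these functions are evaluated at $\xi=\Phi(y)-\Phi(x)$, and $H,P,N,\dots$ are evaluated at $y$.

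Let $Z(y)=X(\Phi(y)-\Phi(x))$, so that $Z\in W^{2,2}\cap W^{1,\infty}$. By (8), uniformly in $t$,
$$|Z|\le C\log\frac3{|x-y|},\qquad |\nabla Z|\le\frac C{|x-y|}.$$
Take $\varphi=\eta Z$ in (11). The terms containing $T$ or a derivative of $\eta$ are bounded by $Cf(x)$, so
$$\Big|\int\eta\,\big(H\cdot\Delta Z+F_j\cdot\partial_jZ\big)\,dy\Big|\le Cf(x). \tag{13}$$
Write $\Delta_P=\sum_i(e_i\cdot D)^2$, with the vectors $e_i=e_i(y)$ held fixed. By the chain rule and $\Delta\Phi=2e^{2\lambda}H$,
$$H\cdot\Delta Z+F_j\cdot\partial_jZ=e^{2\lambda}H\cdot\Delta_PX+\Theta:DX, \tag{14}$$
where $\Theta=2e^{2\lambda}H\otimes H+c_{ij}\Phi_i\otimes\Phi_j$ and the colon is the scalar product of matrices.

*The term $\Theta:DX$.* The matrix $\Theta$ is symmetric, so the antisymmetric part of (12) drops out. Moreover $|\Theta|\le CG|H|$, and $\nu$ is normal at $x$. Hence
$$|\Theta:DX|\le CG|H|\,\frac{|\xi\cdot\nu|}{|\xi|^2}\le C\,G(y)\,\kappa(x,y)\,|H|. \tag{15}$$

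*The term $H\cdot\Delta_PX$.* The product rule gives
$$\Delta_PX=(\Delta_Pw)\,\nu-2D^2w\,P\nu-(\xi\cdot\nu)\,D\Delta_Pw .$$
With $b=t^2+|N\xi|^2$, and using $PH=0$ in the last formula, we have
$$\Delta_Pw=\frac{2b}{s^2},\qquad D\Delta_Pw=\frac{4N\xi}{s^2}-\frac{8b\,\xi}{s^3},\qquad H\cdot D^2w\,P\nu=-\frac{2(H\cdot\xi)(P\xi\cdot\nu)}{s^2}.$$
Therefore
$$H\cdot\Delta_PX=\frac{2b\,H\cdot\nu}{s^2}-\frac{4(H\cdot\xi)(N\xi\cdot\nu)}{s^2}+\frac{8b\,(\xi\cdot\nu)(H\cdot\xi)}{s^3}.$$
Split $b$ into its two summands. The terms coming from $t^2$ add up to $H\cdot\psi_t$, where
$$\psi_t=\frac{2t^2}{s^2}\Big(\nu+\frac{4(\xi\cdot\nu)\,\xi}{s}\Big).$$
Since $H\cdot\xi=H\cdot N\xi$, each remaining term is bounded by
$$C|H|\,\frac{|N\xi|^2}{|\xi|^4}\le C\,\kappa(y,x)^2\,|H|.$$
Combining this with (13)–(15) gives
$$\Big|\int_\Omega\eta e^{2\lambda}H\cdot\psi_t\,dy\Big|\le C\big(\mathcal Ku(x)+f(x)\big). \tag{16}$$

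*The limit $t\to0$.* By (8), $|\psi_t|\le Ct^2(t^2+|x-y|^2)^{-2}$. Substitute $y=x+tz$. Then $\xi/t\to\nabla\Phi(x)z$, a vector of length $e^{\lambda(x)}|z|$ orthogonal to $\nu$. Dominated convergence gives
$$\int_\Omega\psi_t\,dy\longrightarrow\int_{\mathbb R^2}\frac{2\nu\,dz}{(1+e^{2\lambda(x)}|z|^2)^2}=2\pi e^{-2\lambda(x)}\nu .$$
The bound on $|\psi_t|$ is a multiple of a radially decreasing approximate identity, and $x$ is a Lebesgue point of $\eta e^{2\lambda}H$. So the left side of (16) tends to $2\pi\eta(x)H(x)\cdot\nu=2\pi u(x)$. ∎

*Proof of Proposition 2.* By Lemma 3 we can fix $\delta=\delta(m)$ so that $C_0\mathcal K$ has norm at most $1/2$ on $L^q(\Omega)$ for all $q\in[2,4]$. Take $q=p^*\in(2,4]$.

The logarithm is locally in $L^q$, and $\|F\|_{L^1}\le C\|H\|_{L^2}$. The Hardy–Littlewood–Sobolev and Young inequalities therefore give
$$\|f\|_{L^q(\Omega)}\le C(m,p)\big(\|H\|_{L^2}+\|T\|_{L^p}\big).$$
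Since $K\ge0$, we may iterate Lemma 4:
$$u\le C_0\sum_{j=0}^{k-1}(C_0\mathcal K)^jf+(C_0\mathcal K)^ku .$$
As $k\to\infty$, the last term tends to zero in $L^2$ and the series converges in $L^q$. Hence $\|u\|_{L^q}\le2C_0\|f\|_{L^q}$. ∎

## 4. Proof of Theorem 1

Keep $\delta=\delta(m)$ fixed. Constants may now depend on the exponents. In Steps 1 and 2 we take $v=0$.

**Step 1: a linear estimate.** Let $U'\Subset U$ be concentric discs and $1<p<\infty$. By (4), $|F|\le Ce^{-\lambda}|\nabla n|^2$. Apply (CZ) first to (5) and then to (6), using an intermediate disc. This gives
$$\|H\|_{W^{1,p}(U')}+\|\nabla n\|_{W^{1,p}(U')}\le C\Big(\|e^\lambda T\|_{L^p(U)}+\|\nabla n\|_{L^2(U)}+\|\nabla n\|^2_{L^{2p}(U)}\Big), \tag{17}$$
where $C$ depends also on the radii and on a bound for $\|\lambda\|_{L^\infty(U)}$. It remains to control the last term.

**Step 2: small data.** *If (7) holds and $\|e^\lambda T\|_{L^p(D_1)}\le1$, then*
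$$\|\nabla n\|_{L^{2p}(D_{1/8})}\le CE_1,\qquad E_1:=\|e^\lambda T\|_{L^p(D_1)}+\|\nabla n\|_{L^2(D_1)}. \tag{18}$$

Note that $E_1\le C$. Let $p_0=\min\{p,4/3\}$ and $q=p_0^*$. Proposition 2 and (CZ), applied to $\Delta\Phi=2e^{2\lambda}H$, give $\|\nabla^2\Phi\|_{L^q(D_{1/5})}\le C$. By Hölder's inequality and (4), on $D_{1/5}$ we have
$$\|\nabla n\|^2_{L^{2p_0}}\le\|\nabla n\|_{L^2}\|\nabla n\|_{L^q}\le CE_1 .$$
Now (17) with exponent $p_0$ and Sobolev's inequality give $\|\nabla n\|_{L^q(D_{1/6})}\le CE_1$.

If $p\le2$, then $q\ge2p$ and (18) follows. If $p>2$, then $q=4$, and (17) with exponent $2$ gives
$$\|\nabla n\|_{W^{1,2}(D_{1/8})}\le C(E_1+E_1^2)\le CE_1.$$
Sobolev's inequality again yields (18).

**Step 3: normalisation.** Replacing $\Phi$ by $c\,\Phi(x_0+\rho\,\cdot)$, with $c>0$, preserves the form of (1). It replaces $e^\lambda T$ by $\rho^2(e^\lambda T)(x_0+\rho\,\cdot)$ and $e^\lambda v$ by $\rho^3(e^\lambda v)(x_0+\rho\,\cdot)$. Theorem 1 is invariant under this change, so we may assume $B=D_1$.

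We recall the standard control of $\lambda$, due to Müller–Šverák [MŠ] and Hélein [H]. Conformality gives $\nabla^\perp\lambda=e_2\cdot\nabla e_1$, and so
$$\Delta\lambda=\partial_1e_2\cdot\partial_2e_1-\partial_2e_2\cdot\partial_1e_1 .$$
Only the normal parts $N\partial_je_i=(\partial_jP)e_i$ contribute to the right side. It is therefore an alternating bilinear form in $(e_1,e_2)$, and is unchanged if we substitute Hélein's frame. By Wente's inequality,
$$\lambda=\mu+h,\qquad \|\mu\|_{L^\infty}+\|\nabla\mu\|_{L^2}\le C(m)\varepsilon_0^2,\qquad \Delta h=0 .$$
Take $\varepsilon_0\le1$. Then $\|\nabla h\|_{L^1(D_1)}\le C(m)(1+\Lambda)$, so $|\nabla h|\le C(m,\Lambda)$ on $D_{7/8}$. Multiplying $\Phi$ by a constant, we arrange $h(0)=0$. Thus $|\lambda|\le C(m,\Lambda)$ on $D_{7/8}$.

For $z\in D_{3/4}$ and $0<\sigma\le1/8$, consider
$$\Phi^{z,\sigma}=\sigma^{-1}e^{-h(z)}\,\Phi(z+\sigma\,\cdot).$$
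Its conformal parameter $\tilde\lambda=\lambda(z+\sigma\,\cdot)-h(z)$ satisfies
$$\|\tilde\lambda\|_{L^\infty(D_1)}+\|\nabla\tilde\lambda\|_{L^2(D_1)}\le C(m)\varepsilon_0^2+C(m,\Lambda)\sigma .$$
By (4), we can fix $\varepsilon_0=\varepsilon_0(m)$ and $\sigma_0=\sigma_0(m,\Lambda)\le1/8$ so that $\Phi^{z,\sigma}$ satisfies (7) whenever $\sigma\le\sigma_0$. From now on constants may also depend on $\Lambda$.

**Step 4: proof of (i).** We use the equation only on $D_{7/8}$. Put
$$\varepsilon=\|\nabla n\|_{L^2(D_1)},\quad \tau=\|e^\lambda T\|_{L^p(D_{7/8})},\quad \alpha=2-\tfrac2p,\quad \sigma=\sigma_0(1+\tau)^{-1/\alpha}.$$
Cover $D_{3/4}$ by discs $D_{\sigma/8}(z_i)$, with $z_i\in D_{3/4}$, so that the discs $U_i=D_\sigma(z_i)$ have overlap bounded by an absolute constant. Since $\sigma^\alpha\tau\le1$, Step 2 applies to each $\Phi^{z_i,\sigma}$ and gives
$$\sigma^{\alpha/2}\|\nabla n\|_{L^{2p}(D_{\sigma/8}(z_i))}\le C\big(\|\nabla n\|_{L^2(U_i)}+\sigma^\alpha\|e^\lambda T\|_{L^p(U_i)}\big).$$
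Take the $\ell^{2p}$ norm in $i$. It is dominated by both the $\ell^2$ norm and the $\ell^p$ norm, so
$$\|\nabla n\|^2_{L^{2p}(D_{3/4})}\le C\big(\sigma^{-\alpha}\varepsilon^2+\sigma^\alpha\tau^2\big)\le C\big((1+\tau)\varepsilon^2+\tau\big)\le C(\varepsilon+\tau).$$
Inserting this in (17), we obtain
$$\|H\|_{W^{1,p}(D_{2/3})}+\|\nabla n\|_{W^{1,p}(D_{2/3})}+\big\||\nabla n|^2\big\|_{L^p(D_{2/3})}\le C(\varepsilon+\tau). \tag{19}$$
Sobolev's inequality and $e^\lambda|H|\le|\nabla n|$ now give (2).

**Step 5: proof of (ii).** Define
$$\widetilde T(x)=-\frac1{2\pi}\int_{D_{7/8}}\frac{x-y}{|x-y|^2}\otimes v(y)\,dy .$$
Then $\operatorname{div}\widetilde T=-v$ on $D_{7/8}$, so there $\Phi$ solves (1) with $(T,v)$ replaced by $(\widetilde T,0)$. For each $p$ listed in (ii), the Hardy–Littlewood–Sobolev or Young inequality, with the bound on $\lambda$, gives
$$\|e^\lambda\widetilde T\|_{L^p(D_{7/8})}\le C\|e^\lambda v\|_{L^r(D_1)}.$$
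So (19) holds with right side $CE$, and (2) follows.

Now let $r>1$. The exponent $p=2r$ is admissible. Since $P=-J^2$, we have $|\nabla^2P|\le C(|\nabla^2n|+|\nabla n|^2)$. By (19), each of
$$H,\quad\nabla H,\quad\nabla n,\quad|\nabla n|^2,\quad\nabla^2P$$
has norm at most $CE$ in $L^{2r}(D_{2/3})$. By (CZ), $\|\nabla^2\Phi\|_{L^{2r}(D_{3/5})}\le C(1+E)$. Equations (5) and (6) give
$$\begin{aligned}|\Delta H|&\le|v|+C\big(|\nabla^2P||H|+|\nabla n||\nabla H|+|\nabla n|^2|\nabla^2\Phi|\big),\\ |\nabla\Delta n|&\le C\big(|\nabla^2H|+|\nabla H||\nabla^2\Phi|+|\nabla n||\nabla^2P|\big).\end{aligned}$$
By Hölder's inequality, every product on the right has norm at most $CE(1+E)$ in $L^r(D_{3/5})$. The first line and (CZ) give $\|\nabla^2H\|_{L^r(D_{4/7})}\le CE(1+E)$. The second line and (CZ) then give
$$\|\nabla n\|_{W^{2,r}(D_{1/2})}\le CE(1+E).$$
This proves the first estimate in (3). The second follows from $W^{1,r}\subset L^\infty$ for $r>2$. Theorem 1 is proved. ∎

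## 5. The other two results of [BWW]

For completeness we also prove the smoothness corollary and the gap theorem.

**Corollary 5** ([BWW, Corollary I.1]). *A conformal immersion solving (1) with smooth $T$ and $v$ is smooth.*

*Proof.* The claim is local, so we may absorb $v$ into a smooth $T$. On small discs the hypotheses of Theorem 1 hold after rescaling, because $\nabla n,\nabla\lambda\in L^2$. By (19) and (CZ), $H$ and $\nabla\Phi$ lie in $W^{1,4}_{\rm loc}$.

Suppose both lie in the algebra $W^{k,4}_{\rm loc}$ for some $k\ge1$. Then $\Delta\Phi=|\nabla\Phi|^2H$ gives $\nabla\Phi\in W^{k+1,4}_{\rm loc}$. Hence $F\in W^{k,4}_{\rm loc}$, and (5) gives $H\in W^{k+1,4}_{\rm loc}$. Induction finishes the proof. ∎

The gap theorem concerns classical solutions. It follows directly from the integral method of Kuwert and Schätzle [KS] (see also [W]), and we claim no novelty for this argument. Below, $A$ is the second fundamental form, and norms and derivatives are those of the induced metric and normal connection.

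**Proposition 6** ([BWW, Theorem I.2]). *Let $\Sigma$ be a smooth, connected, complete immersed surface in $\mathbb R^m$ with*
$$\big|\Delta_\perp H+\langle A\cdot H,A\rangle-2|H|^2H\big|\le c|A|^3 .$$
*If $\int_\Sigma|A|^2$ is small enough in terms of $m$ and $c$, then $\Sigma$ is a plane.*

*Proof.* Let $\gamma\ge0$ be Lipschitz with compact support. Put $I=\int\gamma^2|A|^4$ and $I'=\int|\nabla\gamma|^2|A|^2$. Since $|\Delta_\perp H|\le C|A|^3$, pairing $\Delta_\perp H$ with $\gamma^2H$ and integrating by parts gives $\int\gamma^2|\nabla H|^2\le C(I+I')$. Pairing Simons' identity $\Delta A=2\nabla^2H+O(|A|^3)$ with $\gamma^2A$ then gives $\int\gamma^2|\nabla A|^2\le C(I+I')$.

The Michael–Simon inequality [MS] states that $\|u\|_{L^2}\le C\int(|\nabla u|+|H||u|)$ for compactly supported Lipschitz $u$. With $u=\gamma|A|^2$ and the Cauchy–Schwarz inequality, it yields
$$I\le C\|A\|_{L^2}^2\,(I+I').$$
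Hence $I\le I'$ if $\|A\|_{L^2}$ is small. Fix $o\in\Sigma$ and take $\gamma=(1-\operatorname{dist}_\Sigma(o,\cdot)/R)_+$, which has compact support by completeness. Then $I'\le R^{-2}\|A\|^2_{L^2}$. Letting $R\to\infty$ gives $A=0$. ∎
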